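\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Real}{\mathbb R}
\newcommand{\fbl}{\mathrm{FBL}}
\newcommand{\fbp}{\mathrm{FBL}^{(p)}}
\newcommand{\fbi}{\mathrm{FBL}^{(\infty)}}
\newcommand{\wk}{\mathrm{weak}}

\title[Embeddings and isometries of free Banach lattices]{Embeddings and isometries of free Banach lattices: elementary proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oikhberg, Taylor, Tradacete and Troitsky proved that an inclusion $F\subseteq E$ of Banach spaces induces an embedding of $\fbp[F]$ into $\fbp[E]$ exactly when all operators from $F$ to $L_p$ extend to $E$. We prove this theorem, with the same constant, by one separation argument and one differentiation. No extension theorem for Banach lattices is needed. We also shorten the proofs of their theorems on upper $p$-estimates and on lattice isometries, and the new arguments give more. For $p<\infty$, smoothness of just one of $E^*$ and $F^*$ forces every lattice isometry of $\fbp[E]$ onto $\fbp[F]$ to come from a linear isometry. For $p=\infty$, all separable infinite dimensional spaces generate the same lattice, which answers one of their questions.
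\end{abstract}

\maketitle

\section{Introduction and preliminaries}

The purpose of this note is to derive the principal theorems of \cite{OTTT} on free Banach lattices directly from the formula for the norm. We begin by recalling that formula.

Let $E$ be a Banach space and $1\le p<\infty$. For $x_1^*,\dots,x_n^*\in E^*$ put
$$
\|(x_k^*)\|_{p,\wk}=\sup_{x\in B_E}\Big(\sum_{k}|x_k^*(x)|^p\Big)^{1/p}.
$$
This is the norm of the operator $x\mapsto(x_k^*(x))_k$ from $E$ to $\ell_p^n$. We call the tuple \emph{admissible} if $\|(x_k^*)\|_{p,\wk}\le1$. For a positively homogeneous function $f:E^*\to\Real$, let
\begin{equation}\label{eq:norm}
\|f\|_{\fbp[E]}=\sup\Big\{\Big(\sum_k|f(x_k^*)|^p\Big)^{1/p}:\ (x_k^*)\text{ is admissible}\Big\}.
\end{equation}
The \emph{free $p$-convex Banach lattice} $\fbp[E]$ is the closure, in this norm, of the vector lattice generated by the functions $\delta_x:x^*\mapsto x^*(x)$, where $x\in E$. Replacing \eqref{eq:norm} by the supremum norm on $B_{E^*}$ gives $\fbi[E]$. We write $\fbl[E]$ when $p=1$.

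Each operator $U:F\to E$ induces a lattice homomorphism
$$
\overline U:\fbp[F]\to\fbp[E],\qquad \overline Uf=f\circ U^*,
$$
which sends $\delta_y$ to $\delta_{Uy}$ and has norm $\|U\|$. The \emph{subspace problem} asks when the inclusion $\iota$ of a subspace $F$ into $E$ induces a map $\overline\iota$ that is bounded below. Its solution, \cite[Theorem 3.7]{OTTT}, is the main theorem considered here.

\subsection{Historical perspectives}
Free Banach lattices were constructed over sets in \cite{dePW} and over Banach spaces in \cite{ART}. The $p$-convex version and its representation by \eqref{eq:norm} come from \cite{JLTTT}. Their structure was then studied systematically in \cite{OTTT}. The later corrigendum to that paper concerns order density, which plays no role below.

We know of two earlier solutions of the subspace problem. The one in \cite{OTTT} rests on Pisier's extension theorem for regular operators \cite{Pisier}. The one in \cite{GLTT} combines push-outs with the injectivity of $\ell_p$ among $p$-convex Banach lattices. In both, the essential step is an extension theorem for operators on Banach lattices. The result has since been used in \cite{PT} to decide when $\overline\iota$ is order continuous.

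Two theorems of \cite{OTTT} concern lattice isometries. For $p<\infty$, Theorem 10.18 there recovers $E$ from $\fbp[E]$ within the class of spaces with smooth dual. Its proof passes through a Wigner-type theorem for smooth normed spaces \cite{IT}. For $p=\infty$, Theorem 10.24 identifies $\fbi[E]$ with $\fbi[c_0]$ when $E$ has a monotone finite dimensional decomposition (FDD). Remark 10.30 asks whether separability is enough. This is a question about positively homogeneous weak$^*$ homeomorphisms of dual balls. Without homogeneity, the balls are homeomorphic by Keller's theorem \cite{Keller}, and norm-preserving homeomorphisms between particular balls and their positive parts appear in \cite{DvM,Av}.

\subsection{A brief outline of the results}
In Section~\ref{s:subspace} we solve the subspace problem (Theorem~\ref{t:subspace}). If an operator $F\to\ell_p^n$ has no extension of the required norm, separation produces vectors $y_1,\dots,y_n\in F$. We show that a weighted supremum of the functions $|\delta_{y_k}|$ then violates the lower bound for $\overline\iota$. The weights come from differentiating one scalar inequality. The argument uses neither the universal property of $\fbp[E]$ nor any representation or extension theorem for abstract Banach lattices.

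The remaining sections treat three further theorems of \cite{OTTT}, and are independent of Section~\ref{s:subspace} and of each other. Section~\ref{s:upper} uses suprema of the same kind to shorten the characterization of upper $p$-estimates in $\fbl[E]$. Section~\ref{s:isometries} deals with isometries. For finite $p$, we show directly that a lattice isometry carries generators to generators (Theorem~\ref{t:smooth}). This avoids \cite{IT}, and only one of the two duals has to be smooth. For $p=\infty$, we replace the projections of an FDD by distances to two opposite rays. The proof becomes shorter and covers every separable infinite dimensional space (Theorem~\ref{t:separable}). As far as we know, these two extensions are new.

\subsection{Conventions}
Banach spaces are real and non-zero, subspaces are closed, and measures are $\sigma$-finite. We write $B_E$ and $S_E$ for the unit ball and sphere, and $p'$ for the exponent conjugate to $p$. Results of \cite{OTTT} are cited by their numbers in the arXiv version. They are mentioned for attribution only, and none is used in a proof.

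Since $|f(x^*)|\le\|f\|\,\|x^*\|$, point evaluations are bounded lattice homomorphisms on $\fbp[E]$, and every $f\in\fbp[E]$ is weak$^*$ continuous on bounded sets. Besides the theorems of Hahn--Banach, Banach--Alaoglu and Goldstine, we use the following textbook facts.
\begin{enumerate}
\item[(a)] An operator from a subspace of $E$ into $L_\infty(\mu)$ extends to $E$ with the same norm \cite[Section 4.3]{AK}.
\item[(b)] For $1\le p<\infty$, there is a contractive projection of $L_p(\mu)^{**}$ onto $L_p(\mu)$. This is trivial for $p>1$; for $p=1$ see \cite[Theorem 1.c.4]{LT2}.
\item[(c)] A linear functional on $F^*$ that is weak$^*$ continuous on $B_{F^*}$ is given by an element of $F$ \cite[Corollary 4.46]{FHHMPZ}.
\item[(d)] Let $K$ be compact and let $L$ be a sublattice of $C(K)$. If $f\in C(K)$ agrees, at each pair of points, with some member of $L$, then $f\in\overline L$ \cite{Stone}.
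\end{enumerate}
Facts (a) and (b) are needed in Section~\ref{s:subspace}, only for $p=\infty$ and $p=1$ respectively. Facts (c) and (d) are needed in Section~\ref{s:isometries}.

\section{The subspace problem and extensions of operators}\label{s:subspace}

The following is \cite[Theorem 3.7]{OTTT}.

\begin{thm}\label{t:subspace}
Suppose $F$ is a subspace of $E$, with inclusion map $\iota$. For $1\le p\le\infty$ and $C>0$, the following are equivalent:
\begin{enumerate}
\item $\overline\iota$ is a lattice $C$-isomorphic embedding, that is, $\|f\|_{\fbp[F]}\le C\|\overline\iota f\|_{\fbp[E]}$ for all $f\in\fbp[F]$;
\item for every $\mu$, each operator $T:F\to L_p(\mu)$ has an extension to $E$ of norm at most $C\|T\|$;
\item for all $n\in\mathbb N$ and $\varepsilon>0$, each operator $T:F\to\ell_p^n$ has an extension to $E$ of norm at most $C(1+\varepsilon)\|T\|$.
\end{enumerate}
\end{thm}

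The substantial implication is (1)$\Rightarrow$(2), and the next lemma supplies its test functions. The lemma is a change of density in the spirit of Maurey \cite{Maurey}. Reading off a density from a first order condition at a maximizer is a classical device.

\begin{lem}\label{l:weights}
Let $1\le p<\infty$, and let $y_1,\dots,y_n\in E$ be non-zero vectors with
\begin{equation}\label{eq:max}
\max\Big\{\sum_{k=1}^n z_k^*(y_k):\ (z_k^*)_{k=1}^n\subseteq E^*\text{ is admissible}\Big\}=1.
\end{equation}
Then there are $\alpha_1,\dots,\alpha_n>0$ with $\|(\alpha_k)\|_{p'}=1$ such that $g=\bigvee_k\alpha_k^{-1}|\delta_{y_k}|$ satisfies $\|g\|_{\fbp[E]}\le1$.
\end{lem}

\begin{proof}
The admissible $n$-tuples form a weak$^*$ compact set, so the maximum is attained, say at $(z_k^*)$. Put $a_k=z_k^*(y_k)$. Then $\sum_ka_k=1$, and $a_k\ge0$ because changes of sign preserve admissibility.

Take any admissible tuple $(x_j^*)_{j=1}^N$ and any partition of $\{1,\dots,N\}$ into possibly empty sets $A_1,\dots,A_n$. Put $b_k=\sum_{j\in A_k}|x_j^*(y_k)|^p$, and let $t\ge0$. For each $k$, choose a unit vector $(\beta_k,(\gamma_j)_{j\in A_k})$ of $\ell_{p'}$ so that
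$$
u_k^*=\beta_kz_k^*+t^{1/p}\sum_{j\in A_k}\gamma_jx_j^*
\quad\text{satisfies}\quad
u_k^*(y_k)=(a_k^p+tb_k)^{1/p}.
$$
For $x\in B_E$, H\"older's inequality gives
$$
\sum_k|u_k^*(x)|^p\le\sum_k|z_k^*(x)|^p+t\sum_j|x_j^*(x)|^p\le1+t.
$$
Hence, by \eqref{eq:max},
\begin{equation}\label{eq:scalar}
\sum_k(a_k^p+tb_k)^{1/p}\le(1+t)^{1/p}\qquad(t\ge0),
\end{equation}
with equality at $t=0$. If $p>1$, then no $a_k$ vanishes. Otherwise, since $y_k\ne0$, we could arrange that $b_k>0$, and the left side of \eqref{eq:scalar} would have infinite derivative at $0$. Comparing the right derivatives at $0$ now yields
\begin{equation}\label{eq:first-order}
\sum_ka_k^{1-p}\,b_k\le1,
\end{equation}
where $a_k^0$ means $1$.

Set $\alpha_k=a_k^{1-1/p}$, so that $\|(\alpha_k)\|_{p'}=1$. Given an admissible tuple $(x_j^*)$, assign each $j$ to a set $A_k$ for which $g(x_j^*)=\alpha_k^{-1}|x_j^*(y_k)|$. For this partition, \eqref{eq:first-order} reads $\sum_jg(x_j^*)^p\le1$.
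\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:subspace}]
If $p=\infty$, each statement is equivalent to $C\ge1$. Indeed, $\overline\iota$ is isometric because $\iota^*(B_{E^*})=B_{F^*}$, and (a) takes care of (2) and (3). Assume from now on that $p<\infty$. Clearly (2) implies (3).

(3)$\Rightarrow$(1): An admissible tuple $(y_k^*)$ in $F^*$ extends to a tuple $(x_k^*)$ in $E^*$ with $\|(x_k^*)\|_{p,\wk}\le C(1+\varepsilon)$. Since $f(y_k^*)=\overline\iota f(x_k^*)$, formula \eqref{eq:norm} gives $\|f\|\le C(1+\varepsilon)\|\overline\iota f\|$. Let $\varepsilon\to0$.

(1)$\Rightarrow$(2): First consider a contraction $T:F\to\ell_p^n$, given by an admissible tuple $(y_k^*)$ in $F^*$. The set
$$
K=\big\{(z_k^*|_F)_{k=1}^n:\ (z_k^*)\subseteq E^*\text{ is admissible}\big\}\subseteq(F^*)^n
$$
is convex and weak$^*$ compact, and we have to show that $(y_k^*)\in CK$. If not, there are $y_1,\dots,y_n\in F$ with
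$$
\sum_ky_k^*(y_k)>C\max_{(w_k^*)\in K}\sum_kw_k^*(y_k).
$$
After a small perturbation all the $y_k$ are non-zero, and after scaling the maximum equals $1$. Take the weights from Lemma~\ref{l:weights} and let $f=\bigvee_k\alpha_k^{-1}|\delta_{y_k}|\in\fbp[F]$, so that $\overline\iota f=g$. Then
$$
C<\sum_ky_k^*(y_k)\le\sum_k\alpha_kf(y_k^*)\le\Big(\sum_kf(y_k^*)^p\Big)^{1/p}\le\|f\|\le C\|g\|\le C,
$$
a contradiction.

The passage to $T:F\to L_p(\mu)$ is the usual compactness argument. Let $(P_\pi)$ be the net of averaging projections associated with finite families $\pi$ of disjoint sets of finite positive measure, directed by inclusion of their ranges. Each $P_\pi$ is a contraction with range isometric to some $\ell_p^n$, and $P_\pi h\to h$ for all $h\in L_p(\mu)$. By the previous paragraph, $P_\pi T$ extends to $S_\pi:E\to L_p(\mu)$ with $\|S_\pi\|\le C\|T\|$. A subnet of $(S_\pi)$ converges pointwise in the weak$^*$ topology to an operator $S:E\to L_p(\mu)^{**}$, with $\|S\|\le C\|T\|$ and $S|_F=T$. Compose $S$ with the projection from (b).
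\end{proof}

\begin{rem}
The proof shows that it is enough to check (1) on functions of the form $\bigvee_{k=1}^n|\delta_{y_k}|$ with $y_k\in F$.
\end{rem}

\section{Upper $p$-estimates in $\fbl[E]$}\label{s:upper}

A Banach lattice has an \emph{upper $p$-estimate with constant $C$} if $\|\bigvee_k|f_k|\|\le C\|(\|f_k\|)_k\|_p$ for all finite families $(f_k)$. The identity of $E^*$ is \emph{$(q,1)$-summing with constant $C$} if $\|(\|x_k^*\|)_k\|_q\le C\|(x_k^*)\|_{1,\wk}$ for all finite families $(x_k^*)$.

The next result is \cite[Theorem 9.21]{OTTT}. For the ``if'' part we follow that paper. For the ``only if'' part, suprema of generators make its perturbation and disjointification steps unnecessary.

\begin{thm}\label{t:upper}
Let $1\le p\le\infty$. Then $\fbl[E]$ has an upper $p$-estimate with constant $C$ if and only if the identity of $E^*$ is $(p',1)$-summing with constant $C$.
\end{thm}

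\begin{proof}
Assume the upper estimate, and let $\|(x_k^*)\|_{1,\wk}\le1$. For $x_k\in E$ and $f=\bigvee_k|\delta_{x_k}|$, we have
$$
\sum_kx_k^*(x_k)\le\sum_kf(x_k^*)\le\|f\|\le C\|(\|x_k\|)_k\|_p.
$$
Taking the supremum over $\|(\|x_k\|)_k\|_p\le1$ gives $\|(\|x_k^*\|)_k\|_{p'}\le C$.

Conversely, let $f=\bigvee_k|f_k|$ and $\|(x_j^*)\|_{1,\wk}\le1$. Partition the indices into sets $A_k$ so that $f(x_j^*)=|f_k(x_j^*)|$ for $j\in A_k$. Choose signs so that $z_k^*=\sum_{j\in A_k}\pm x_j^*$ has the largest possible norm, which is $\|(x_j^*)_{j\in A_k}\|_{1,\wk}$. Then $\|(z_k^*)\|_{1,\wk}\le1$, and
$$
\sum_jf(x_j^*)\le\sum_k\|f_k\|\,\|z_k^*\|\le C\|(\|f_k\|)_k\|_p.\qedhere
$$
\end{proof}

\section{Isometries of free Banach lattices}\label{s:isometries}

\subsection{For finite $p$, one smooth dual suffices}

For $u\in S_{E^*}$, let $J(u)=\{x^{**}\in B_{E^{**}}:x^{**}(u)=1\}$. Recall that $E^*$ is \emph{smooth} if every $J(u)$ is a singleton. The next theorem was proved in \cite[Theorem 10.18]{OTTT} under the additional assumption that $F^*$ is smooth.

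\begin{thm}\label{t:smooth}
Let $1\le p<\infty$, and let $E$, $F$ be Banach spaces with $E^*$ smooth. The surjective lattice isometries $T:\fbp[E]\to\fbp[F]$ are exactly the maps $\overline U$, where $U:E\to F$ is a surjective linear isometry. In particular, $\fbp[E]$ and $\fbp[F]$ are lattice isometric if and only if $E$ and $F$ are isometric.
\end{thm}

We keep two ideas from \cite{OTTT}: writing $T$ as a composition operator, and differentiating the weak $p$-norm of a pair. The formula below is Lemma 10.19 of that paper. We obtain it by the standard compactness argument for the derivative of a maximum (cf.~\cite{Danskin}).

\begin{lem}\label{l:derivative}
For any Banach space $E$, $u\in S_{E^*}$ and $v\in E^*$,
$$
\lim_{t\to0^+}\frac{\|(u,tv)\|_{p,\wk}^p-1}{t^p}=\max_{x^{**}\in J(u)}|x^{**}(v)|^p.
$$
\end{lem}

\begin{proof}
By Goldstine's theorem, $\|(u,tv)\|_{p,\wk}^p$ is the maximum of $|x^{**}(u)|^p+t^p|x^{**}(v)|^p$ over $B_{E^{**}}$. Testing on $J(u)$ shows that the quotient is never less than the right hand side. Let $x_t^{**}$ be a maximizer with $x_t^{**}(u)\ge0$. The quotient is at most $|x_t^{**}(v)|^p$. Moreover $x_t^{**}(u)^p\ge1-t^p\|v\|^p$, so every weak$^*$ cluster point of $x_t^{**}$ as $t\to0$ lies in $J(u)$. This gives the upper bound.
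\end{proof}

The following observation takes the place of the Wigner-type theorem.

\begin{lem}\label{l:sign}
Suppose $g$ is a real function on a vector space $V$, continuous on every line. If $|g|$ is a seminorm and $g$ takes both signs, then $g$ is linear.
\end{lem}

\begin{proof}
The zero set $N$ of $g$ is a linear subspace. Whenever $g(a)>0>g(b)$, the open segment from $a$ to $b$ meets $N$, so $N+\Real a=N+\Real b$. It follows that $V=N\oplus\Real a$ for any fixed $a$ with $g(a)>0$. Let $\ell$ be the linear functional with kernel $N$ and $\ell(a)=g(a)$; then $|g|=|\ell|$. By continuity on segments, $g$ has constant sign on each of the half-spaces $\{\ell>0\}$ and $\{\ell<0\}$. It is positive on the first, which contains $a$. Hence it is negative on the second, and $g=\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:smooth}]
If $U$ is a surjective isometry, then $\overline U$ and its inverse $\overline{U^{-1}}$ are contractive lattice homomorphisms.

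Conversely, let $T$ be a surjective lattice isometry. Define the positively homogeneous map $\Phi:F^*\to E^*$ by $(\Phi v)(x)=(T\delta_x)(v)$. The lattice homomorphisms $f\mapsto(Tf)(v)$ and $f\mapsto f(\Phi v)$ agree on the generators, so $Tf=f\circ\Phi$ for all $f$. The same construction for $T^{-1}$ shows that $\Phi$ is bijective. By \eqref{eq:norm}, and by testing on the generators,
$$
\|(x_k^*)\|_{p,\wk}=\sup_{\|f\|_{\fbp[E]}\le1}\Big(\sum_k|f(x_k^*)|^p\Big)^{1/p},
$$
and likewise for $F$. Hence $\Phi$ preserves the weak $p$-norms of tuples, and in particular the norms of vectors.

Fix $x\in S_E$ and choose $u\in S_{E^*}$ with $u(x)=1$. By smoothness, $J(u)=\{x\}$. Let $w=\Phi^{-1}u$ and $g=T\delta_x$. For $v\in F^*$ and $t>0$ we have $\|(u,t\Phi v)\|_{p,\wk}=\|(w,tv)\|_{p,\wk}$, so Lemma~\ref{l:derivative} gives
$$
|g(v)|=|(\Phi v)(x)|=\max_{y^{**}\in J(w)}|y^{**}(v)|.
$$
Thus $|g|$ is a seminorm. Also, $g$ is weak$^*$ continuous on bounded sets, and it takes both signs because $\Phi$ is onto. By Lemma~\ref{l:sign} and (c), $g=\delta_y$ for some $y\in F$.

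Since $T$ is a linear isometry, it follows that $T\delta_x=\delta_{Ux}$ for a linear isometric embedding $U:E\to F$. Then $\Phi=U^*$, that is, $T=\overline U$. Finally, $U$ is onto because $U^*$ is injective.
\end{proof}

\begin{rem}
The proof only requires a set of points $x\in S_E$, with dense linear span, such that $\{x\}=J(u)$ for some $u\in S_{E^*}$. By Goldstine's theorem, every strongly exposed point of $B_E$ has this property. If $E$ has the Radon--Nikod\'ym property, then $B_E$ is the closed convex hull of its strongly exposed points \cite{Phelps}. So Theorem~\ref{t:smooth} also holds for all such $E$, including $\ell_1$ and all reflexive spaces, without any smoothness assumption.
\end{rem}

\subsection{For $p=\infty$, separability suffices}

The next theorem contains \cite[Theorem 10.24]{OTTT} and answers the question in \cite[Remark 10.30]{OTTT}. We regard $\ell_1$ as the dual of $c_0$.

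\begin{thm}\label{t:separable}
Let $E$ be a separable infinite dimensional Banach space. There is a positively homogeneous, norm-preserving map $\Psi:E^*\to\ell_1$ which restricts to a weak$^*$ homeomorphism of $B_{E^*}$ onto $B_{\ell_1}$. Consequently, $\fbi[E]$ is lattice isometric to $\fbi[c_0]$.
\end{thm}

We add one coordinate at a time, as Keller does \cite{Keller}. At each step the earlier coordinates are multiplied by a factor close to $1$, as in \cite{OTTT}. Each new coordinate is nearly a signed increment of the norm, an idea that goes back to Kadec's work on homeomorphisms of Banach spaces (see \cite{BP}). The next lemma provides such a coordinate without using a projection or uniqueness of Hahn--Banach extensions.

\begin{lem}\label{l:coordinate}
Let $H$ be a hyperplane in a finite dimensional space $G$, and let $\varepsilon>0$. There is a continuous, positively homogeneous $\psi:G^*\to\Real$ which maps each fiber of the restriction map $v\mapsto v|_H$ bijectively onto $\Real$, and satisfies
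$$
\Big|\,\|v|_H\|+|\psi(v)|-\|v\|\,\Big|\le\varepsilon\|v\|\qquad(v\in G^*).
$$
\end{lem}

\begin{proof}
Pick a unit vector $x\in G\setminus H$, and $e\in G^*$ with $e|_H=0$ and $e(x)=1$. The fibers are the lines parallel to $e$. The functions
$$
d_+(v)=\inf_{s\ge0}\|v+se\|,\qquad d_-(v)=\inf_{s\le0}\|v+se\|
$$
are distances to rays, so they are continuous and positively homogeneous. Their minimum is the distance from $v$ to $\Real e$, which is $\|v|_H\|$. Their maximum is $\|v\|$, because the convex function $s\mapsto\|v+se\|$ cannot drop below $\|v\|$ on both sides of $0$. Therefore
$$
|d_+(v)-d_-(v)|=\|v\|-\|v|_H\|.
$$
As $t$ increases, $d_+(v+te)$ does not decrease and $d_-(v+te)$ does not increase. Hence
$$
\psi(v)=d_+(v)-d_-(v)+\varepsilon\,v(x)
$$
increases strictly from $-\infty$ to $\infty$ along each fiber. It satisfies the required estimate since $|v(x)|\le\|v\|$.
\end{proof}

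\begin{proof}[Proof of Theorem~\ref{t:separable}]
Choose subspaces $\{0\}=E_0\subseteq E_1\subseteq\cdots$ of $E$ with dense union and $\dim E_n=n$. Let $\psi_n$ be given by Lemma~\ref{l:coordinate} for $E_{n-1}\subseteq E_n$ and $\varepsilon=2^{-n}$.

Starting from $\Psi_0=0$, we define continuous, positively homogeneous, norm-preserving bijections $\Psi_n:E_n^*\to\ell_1^n$. Given $\Psi_{n-1}$, the map
$$
\Theta_n(v)=\big(\Psi_{n-1}(v|_{E_{n-1}}),\,\psi_n(v)\big)
$$
is a continuous, positively homogeneous bijection of $E_n^*$ onto $\ell_1^n$. We normalize it along each ray by setting
$$
\Psi_n(v)=\lambda_n(v)\Theta_n(v),\qquad\lambda_n(v)=\|v\|/\|\Theta_n(v)\|,\qquad\lambda_n(0)=1.
$$
Then $\Psi_n$ has the stated properties, and $|\lambda_n^{-1}-1|\le2^{-n}$ by the lemma.

For $u\in E^*$, write $u_n=u|_{E_n}$ and $c_m(u)=\prod_{n>m}\lambda_n(u_n)$. These products are positive, and $c_m\to1$ uniformly on $E^*$. Let $P_m$ denote the projection onto the first $m$ coordinates. Since $P_{m-1}\Psi_m(u_m)=\lambda_m(u_m)\Psi_{m-1}(u_{m-1})$, there is a unique sequence $\Psi(u)$ with
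\begin{equation}\label{eq:limit}
P_m\Psi(u)=c_m(u)\,\Psi_m(u_m)\qquad\text{for all }m.
\end{equation}
The map $\Psi$ is positively homogeneous, and its other properties follow from \eqref{eq:limit}.

\emph{Norm.} We have $\|P_m\Psi(u)\|_1=c_m(u)\|u_m\|\to\|u\|$.

\emph{Continuity.} Each coordinate of $\Psi(u)$ is the limit, uniformly on $B_{E^*}$, of the same coordinate of $\Psi_m(u_m)$, which is weak$^*$ continuous in $u$. On $B_{\ell_1}$, weak$^*$ convergence is coordinatewise convergence.

\emph{Injectivity.} If $\Psi(u)=\Psi(w)$, then $c_m(u)u_m=c_m(w)w_m$, because $\Psi_m$ is positively homogeneous and injective. Letting $m\to\infty$ gives $u=w$.

\emph{Surjectivity.} Given $a\in B_{\ell_1}$, extend $\Psi_m^{-1}(P_ma)$ to a functional $w^{(m)}\in B_{E^*}$. Then $P_m\Psi(w^{(m)})=c_m(w^{(m)})P_ma$, so $\Psi(w^{(m)})\to a$ coordinatewise. As $\Psi(B_{E^*})$ is compact, it contains $a$.

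Thus $\Psi:B_{E^*}\to B_{\ell_1}$ is a continuous bijection of compact Hausdorff spaces, hence a homeomorphism. Composition with $\Psi$ is therefore a lattice isometry between the spaces of positively homogeneous weak$^*$ continuous functions on the two balls.

It remains to recall why, for any $E$, every such function $f$ on $B_{E^*}$ lies in $\fbi[E]$ (this is \cite[Proposition 2.2]{OTTT}). At two linearly independent functionals, $f$ agrees with some $\delta_x$. Two dependent functionals lie on a line $\Real u$ with $\|u\|=1$. There $f$ agrees with $f(u)\delta_x^++f(-u)\delta_x^-$, for any $x$ with $u(x)=1$. Now apply (d).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} F.~Albiac and N.~J.~Kalton, \textit{Topics in Banach space theory}, Springer, New York, 2006.

\bibitem{Av} A.~Avil\'es, \textit{Homeomorphism between close relatives of Hilbertian balls.} Preprint, arXiv:2607.01924.

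\bibitem{ART} A.~Avil\'es, J.~Rodr\'iguez, and P.~Tradacete, \textit{The free Banach lattice generated by a Banach space.} J. Funct. Anal. \textbf{274} (2018), 2955--2977.

\bibitem{BP} C.~Bessaga and A.~Pe\l czy\'nski, \textit{Selected topics in infinite-dimensional topology}, PWN, Warsaw, 1975.

\bibitem{Danskin} J.~M.~Danskin, \textit{The theory of max-min, with applications.} SIAM J. Appl. Math. \textbf{14} (1966), 641--664.

\bibitem{dePW} B.~de~Pagter and A.~W.~Wickstead, \textit{Free and projective Banach lattices.} Proc. Roy. Soc. Edinburgh Sect. A \textbf{145} (2015), 105--143.

\bibitem{DvM} J.~J.~Dijkstra and J.~van Mill, \textit{Topological equivalence of discontinuous norms.} Israel J. Math. \textbf{128} (2002), 177--196.

\bibitem{FHHMPZ} M.~Fabian, P.~Habala, P.~H\'ajek, V.~Montesinos, J.~Pelant, and V.~Zizler, \textit{Functional analysis and infinite-dimensional geometry}, Springer, New York, 2001.

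\bibitem{GLTT} E.~Garc\'ia-S\'anchez, D.~H.~Leung, M.~A.~Taylor, and P.~Tradacete, \textit{Banach lattices with upper $p$-estimates: free and injective objects.} arXiv:2402.19152.

\bibitem{IT} D.~Ili\v{s}evi\'c and A.~Turn\v{s}ek, \textit{On Wigner's theorem in smooth normed spaces.} Aequationes Math. \textbf{94} (2020), 1257--1267.

\bibitem{JLTTT} H.~Jard\'on-S\'anchez, N.~J.~Laustsen, M.~A.~Taylor, P.~Tradacete, and V.~G.~Troitsky, \textit{Free Banach lattices under convexity conditions.} Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser. A Mat. RACSAM \textbf{116} (2022), Paper No. 15.

\bibitem{Keller} O.-H.~Keller, \textit{Die Homoiomorphie der kompakten konvexen Mengen im Hilbertschen Raum.} Math. Ann. \textbf{105} (1931), 748--758.

\bibitem{LT2} J.~Lindenstrauss and L.~Tzafriri, \textit{Classical Banach spaces. II}, Springer, Berlin, 1979.

\bibitem{Maurey} B.~Maurey, \textit{Th\'eor\`emes de factorisation pour les op\'erateurs lin\'eaires \`a valeurs dans les espaces $L^p$.} Ast\'erisque \textbf{11} (1974).

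\bibitem{OTTT} T.~Oikhberg, M.~A.~Taylor, P.~Tradacete, and V.~G.~Troitsky, \textit{Free Banach lattices.} J. Eur. Math. Soc. \textbf{28} (2026), 4387--4514; arXiv:2210.00614. Corrigendum, ibid., 4515--4518.

\bibitem{PT} R.~E.~Pariente-Mart\'in and P.~Tradacete, \textit{Order continuity of induced homomorphisms between free Banach lattices.} Preprint, arXiv:2611.00451.

\bibitem{Phelps} R.~R.~Phelps, \textit{Dentability and extreme points in Banach spaces.} J. Funct. Anal. \textbf{17} (1974), 78--90.

\bibitem{Pisier} G.~Pisier, \textit{Complex interpolation and regular operators between Banach lattices.} Arch. Math. (Basel) \textbf{62} (1994), 261--269.

\bibitem{Stone} M.~H.~Stone, \textit{The generalized Weierstrass approximation theorem.} Math. Mag. \textbf{21} (1948), 167--184, 237--254.

\end{thebibliography}

\end{document}
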